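\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}

\begin{document}

\title[Nonexistence under the slip boundary conditions]{Nonexistence of a solution to the stationary Navier--Stokes equations with prescribed normal velocity under the slip boundary conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  We study Leray's problem under Navier's slip boundary conditions: are the stationary Navier--Stokes equations in a bounded domain solvable for all data of zero total flux?
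  We show that the answer is negative.
  In every axially symmetric three-dimensional domain, including the ball, we give a friction coefficient and a normal velocity for which the Stokes problem is uniquely solvable but the Navier--Stokes problem has no weak solution, symmetric or not, for an open set of forces.
  The proof rests on an estimate for the difference of an arbitrary solution and an explicit vortex, which is uniform in the strength of the vortex.
  In a thin planar annulus we prove nonexistence for every constant friction coefficient below the threshold in the existence theorem of Galdi and Yamamoto, so that this threshold is sharp.
\end{abstract}

\maketitle

\section{Introduction} \label{S:Intro}

\subsection{Problem settings and the outline of main results}
Let $\Omega$ be a bounded domain in $\mathbb{R}^d$, $d=2,3$, with smooth boundary $\Gamma$ and unit outward normal $n$.
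We are concerned with the problem
\begin{align} \label{E:SNS}
  \left\{
  \begin{alignedat}{2}
    -\nu\Delta u+(u\cdot\nabla)u+\nabla p = f, \quad \dv u &= 0 &\quad &\text{in } \Omega, \\
    u\cdot n = a, \quad 2\nu PD(u)n+\gamma Pu &= b &\quad &\text{on } \Gamma.
  \end{alignedat}
  \right.
\end{align}
Here $D(u)$ is the symmetric part of $\nabla u$ and $P=I-n\otimes n$.
The data are the force $f$, the normal velocity $a$, the tangential stress $b$, and the friction coefficient $\gamma\geq0$.
Dividing $u,a,\gamma$ by $\nu$ and $p,f,b$ by $\nu^2$, we assume $\nu=1$ from now on.

Incompressibility requires $\int_\Gamma a=0$.
When the whole velocity is prescribed on $\Gamma$, the question whether this condition is sufficient for existence is known as Leray's problem.
The answer is positive for $d=2$ \cite{KPR15}, and also for $d=3$ if the flux through each component of $\Gamma$ vanishes \cite{Ler33}.

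We ask the same question for \eqref{E:SNS}.
If $\gamma\equiv0$ and $\Omega$ is axially symmetric, then even the Stokes problem needs a compatibility condition.
We exclude this trivial obstruction by requiring $\gamma\not\equiv0$, so that the Stokes problem is uniquely solvable (see Remark \ref{R:Coer}).
For $d=2$, Galdi and Yamamoto \cite{GalYam24} proved that \eqref{E:SNS} is solvable for all sufficiently regular data with $\int_\Gamma a=0$ provided that
\begin{align} \label{E:GY}
  \gamma \geq 2\kappa \quad\text{on } \Gamma,
\end{align}
where $\kappa$ is the curvature of $\Gamma$, taken positive for a disk.
Their results leave the case of small friction and general fluxes open.

We show that existence fails in both dimensions.
In outline, the results are as follows (see Theorems \ref{T:Non} and \ref{T:Ann} for details).

\begin{theorem} \label{T:In_3D}
  Let $\Omega\subset\mathbb{R}^3$ be axially symmetric.
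  There exist smooth functions $\gamma\geq0$, $\gamma\not\equiv0$, and $a$, with zero flux through each component of $\Gamma$, such that \eqref{E:SNS} with $b=0$ has no weak solution for all $f$ in a nonempty open subset of $L^2(\Omega)^3$.
  The data $\gamma$, $a$, and $f$ can be taken arbitrarily small.
\end{theorem}

For example, let $\Omega$ be the unit ball, $r^2=x_1^2+x_2^2$, and
\begin{align} \label{E:Ball}
  \gamma = \frac{2sr^2}{1+sr^2}, \quad a = \frac{8sx_3^2}{(1+sr^2)^2}-\frac{4sr^2}{1+sr^2}, \quad b = 0, \quad f = (-x_2,x_1,0)^T.
\end{align}
Then \eqref{E:SNS} has no weak solution for any sufficiently small $s>0$.

\begin{theorem} \label{T:In_2D}
  Let $\gamma\in(0,2)$ be a constant and $\Omega=\{x\in\mathbb{R}^2 \mid 1-\varepsilon<|x|<1\}$ with $\varepsilon>0$ sufficiently small.
  There exist smooth $a$ and $f$ with $\int_\Gamma a=0$ such that \eqref{E:SNS} with $b=0$ has no weak solution.
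\end{theorem}

In this annulus \eqref{E:GY} reads $\gamma\geq2$, so the constant in \eqref{E:GY} cannot be improved.
In both theorems we exclude all weak solutions, without any restriction on their size or symmetry.

\subsection{Idea of the proof}
Fluid that enters far from the axis and leaves close to it brings angular momentum into $\Omega$, while friction removes it.
We choose $a$ and $\gamma$, both of size $s$, so that the two effects cancel exactly.
For suitable $f$ and $b$ there is then a whole line of solutions $U+\lambda V$, $\lambda\in\mathbb{R}$, where $U$ is a weak meridional flow and $V$ is a vortex close to the rigid rotation $K=e_3\times x$.
No solution near this line can balance an additional torque.
The difficulty is to show that there is no solution far from it.

For this we follow the scheme by which Miura \cite{Miu23} compares stationary solutions in a curved thin domain with their thin-film limit.
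Since Gronwall's inequality is not available, he corrects the comparison field along the Killing fields until the difference lies in a subspace where Korn's inequality holds, and then uses the difference as a test function.
Here this amounts to choosing $\lambda$ so that $w=u-U-\lambda V$ is orthogonal to $K$.
Testing with $w$ leaves the term
\begin{align} \label{E:Prod}
  \lambda\int_\Omega D(V)w\cdot w.
\end{align}
The corresponding term in \cite{Miu23} is absorbed by a smallness assumption on the limit solution.
We cannot make such an assumption, because there is no a priori bound for $\lambda$.

We therefore correct the test function further.
We first test with $\mu w$, where the scalar weight $\mu$ is determined by $\mu V=K$.
Since $D(K)=0$, this removes \eqref{E:Prod}, but it creates a term containing the Bernoulli function $p+|u|^2/2$.
Next we note that $\mu$ is a nondecreasing function of the Bernoulli function of $V$.
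This allows us to control the new term by a relative entropy identity for the Bernoulli function, in which the only term of highest order has a favorable sign.
The result is a bound for $\|w\|_{H^1}$ that is independent of $\lambda$.
The balance of angular momentum then shows that the applied torque is at most $cs\|w\|_{H^1}$, which is impossible for small $s$.

In the thin annulus the friction is not small, and the small parameter is the thickness.
As in \cite{Miu23}, we compare a solution with its average in the thin direction.
The maximum principle for the vorticity makes the relative error small for solutions of any size.
From this we deduce that every solution is rotationally symmetric, and an ordinary differential equation settles the matter.

\subsection{Literature overview}
For Leray's problem with Dirichlet data we refer to \cite{Ler33,Ami84,Gal11,KPR15} and to the list of open problems \cite{Yud03}.
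The paper \cite{KPR15} solves it for planar flows and for axially symmetric flows.
Under the slip conditions with $a=0$, existence and regularity are studied in \cite{SolSca73,AmrRej14,AACG21}, and the usual energy argument also covers the case where $a$ is small compared with the coercivity constant of the Stokes problem.
The work closest to ours is \cite{GalYam24}.
Besides the theorem quoted above, it proves existence without \eqref{E:GY} for small fluxes and for certain symmetric data.
We are not aware of an earlier nonexistence result for \eqref{E:SNS} in a case where the Stokes problem is uniquely solvable.

The explicit solutions that we use are of classical type.
In the annulus they are Hamel's spirals \cite{Ham17}.
In three dimensions they are strained vortices like that of Burgers \cite{Bur48}, and the profile behind \eqref{E:Ball} appears in \cite{VKM91}.
An unbounded family of this kind rules out a priori estimates (cf. \cite{GalYam24}), but this alone does not decide existence.
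The use of the Bernoulli function for stationary viscous flows is due to Gilbarg and Weinberger \cite{GilWei78} and is central in \cite{Ami84,KPR15}.
Our combination of test functions is modeled on Arnold's energy--Casimir method \cite{Arn65}, with the Bernoulli function in place of the planar vorticity.
The multiplier in Lemma \ref{L:Pos} is related to the positivity estimate of Guo and Nguyen \cite{GuoNgu17}.

\subsection{Organization of this paper}
Section \ref{S:Main} introduces the data and gives the precise statements.
Section \ref{S:Tool} collects the known results that we use.
In Section \ref{S:Ref} we study the explicit solutions and the balance of angular momentum.
The three-dimensional theorems are proved in Section \ref{S:Diff}, and the thin annulus is treated in Section \ref{S:Ann}.

\section{Notations and main results} \label{S:Main}

\subsection{Weak solutions}
We omit the measure in integrals and write $\|\cdot\|$ and $\|\cdot\|_1$ for the norms of $L^2(\Omega)$ and $H^1(\Omega)$.
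Let
\begin{align*}
  \mathcal{V} = \{\varphi\in H^1(\Omega)^d \mid \dv\varphi=0 \text{ in } \Omega, \ \varphi\cdot n=0 \text{ on } \Gamma\}, \quad \mathcal{R} = \{\varphi\in\mathcal{V} \mid D(\varphi)=0\}.
\end{align*}
Throughout, $a$ and $\gamma$ are smooth, $f\in L^2(\Omega)^d$, and $b\in H^{1/2}(\Gamma)^d$ is tangential.
We set
\begin{align*}
  T(\varphi) = \int_\Omega f\cdot\varphi+\int_\Gamma b\cdot\varphi.
\end{align*}

\begin{definition}
  A vector field $u\in H^1(\Omega)^d$ is a weak solution to \eqref{E:SNS} if $\dv u=0$ in $\Omega$, $u\cdot n=a$ on $\Gamma$, and
  \begin{align} \label{E:Weak}
    2\int_\Omega D(u):D(\varphi)+\int_\Gamma\gamma u\cdot\varphi+\int_\Omega[(u\cdot\nabla)u]\cdot\varphi = T(\varphi) \quad\text{for all } \varphi\in\mathcal{V}.
  \end{align}
\end{definition}

\begin{remark} \label{R:Coer}
  A nonzero element of $\mathcal{R}$ cannot vanish on an open subset of $\Gamma$.
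  Hence, if $\gamma\geq0$ and $\gamma\not\equiv0$, then Korn's inequality and compactness show that the first two terms of \eqref{E:Weak} define a coercive form on $\mathcal{V}$.
  The Stokes problem is then uniquely solvable for all data with $\int_\Gamma a=0$.
\end{remark}

\subsection{Axially symmetric domain} \label{SS:Data}
Let $\Omega\subset\mathbb{R}^3$ be invariant under the rotations about the $x_3$-axis, with barycenter at the origin.
We write
\begin{align*}
  x_h = (x_1,x_2,0)^T, \quad r = |x_h|, \quad K = e_3\times x, \quad K_j = e_j\times x \quad (j=1,2).
\end{align*}
The elements of $\mathcal{R}$ generate rigid motions that preserve $\Omega$ and thus fix the origin.
So $\mathcal{R}$ is a Lie subalgebra of $\mathfrak{so}(3)$ containing $K$, and there are two cases.
Either $\mathcal{R}$ is spanned by $K$, and we set $T^\perp=0$; or $\Omega$ is a ball or a spherical shell, $\mathcal{R}$ is spanned by $K,K_1,K_2$, and we set $T^\perp=|T(K_1)|+|T(K_2)|$.

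We fix a function $k\in C^\infty(\mathbb{R})$ as follows.

\begin{assumption} \label{A:k}
  The derivative $k'$ is nonnegative and compactly supported.
  The function $k'(r^2)\,x_h\cdot n$ is nonnegative on $\Gamma$ and does not vanish identically.
\end{assumption}

Such a $k$ always exists.
Indeed, $x_h\cdot n>0$ at the points of $\Gamma$ where $r$ attains its maximum $R$, so it suffices to let $k'$ be a bump function with small support around $R^2$.
If $\Omega$ is convex, we may also take $k(\sigma)=\sigma$ on $[0,R^2]$.

For small $s>0$ we define functions of $\sigma\in\mathbb{R}$ by
\begin{align} \label{E:Prof}
  \mu = 1+sk, \quad Z = 2\Bigl(\frac{\sigma}{\mu}\Bigr)', \quad q = \frac{2Z'}{Z}, \quad B = \int_0^\sigma\frac{Z}{2\mu}\,d\tilde{\sigma},
\end{align}
and regard them also as functions on $\mathbb{R}^3$ through $\sigma=r^2$.
Then we set
\begin{gather} \label{E:Data}
  \begin{gathered}
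    V = \frac{K}{\mu}, \quad U = q\,x_h-2(\sigma q)'x_3e_3, \quad \gamma_s = \frac{n\cdot\nabla\mu}{\mu}, \quad a_s = U\cdot n, \\
    f_s = \curl\curl U-U\times\curl U, \quad b_s = 2PD(U)n+\gamma_sPU.
  \end{gathered}
\end{gather}
By Assumption \ref{A:k}, $\gamma_s\geq0$ and $\gamma_s\not\equiv0$.
The field $U$ is smooth and solenoidal in the whole space, so $a_s$ has zero flux through each component of $\Gamma$.
For the unit ball and $k(\sigma)=\sigma$ on $[0,1]$, the functions $\gamma_s$ and $a_s$ are those in \eqref{E:Ball}.

\subsection{Main results}
In Theorems \ref{T:Diff} and \ref{T:Non}, $\Omega$ and $k$ are as in Section \ref{SS:Data}, and we consider \eqref{E:SNS} with $\gamma=\gamma_s$ and $a=a_s$.
We measure the distance of $(f,b)$ from $(f_s,b_s)$ by
\begin{align} \label{E:N}
  N = \|f-f_s\|+\|b-b_s\|_{H^{1/2}(\Gamma)}+s^{-1}T^\perp.
\end{align}

\begin{theorem} \label{T:Diff}
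  There exist $s_0,c_0>0$, depending only on $\Omega$ and $k$, with the following property.
  If $0<s<s_0$ and $u$ is a weak solution to \eqref{E:SNS}, then
  \begin{align} \label{E:Diff}
    \|u-U-\lambda V\|_1 \leq c_0N \quad\text{for some } \lambda\in\mathbb{R}.
  \end{align}
  For $f=f_s$ and $b=b_s$, the set of all weak solutions is $\{U+\lambda V \mid \lambda\in\mathbb{R}\}$.
\end{theorem}

No smallness of $u$, $f$, or $b$ is assumed here.

\begin{theorem} \label{T:Non}
  There exist $s_1,c_1,c_2>0$, depending only on $\Omega$ and $k$, such that \eqref{E:SNS} has no weak solution if $0<s<s_1$ and
  \begin{align} \label{E:Non}
    |T(K)| > c_1sN.
  \end{align}
  This condition holds for $(f,b)=(\tau K,0)$ and for $(f,b)=(0,\tau K)$ whenever $|\tau|\geq c_2s^2$.
\end{theorem}

Since \eqref{E:Non} is an open condition on $(f,b)$, Theorem \ref{T:In_3D} follows.
The last case shows that a body force is not needed.
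The theorem applies in particular to the thin spherical shell considered in \cite{Miu23}, with constants depending on the thickness.

In the plane we write $x^\perp=(-x_2,x_1)^T$ and consider the data
\begin{align} \label{E:Data2}
  \Omega_\varepsilon = \{1-\varepsilon<|x|<1\}, \quad a = F\,\frac{x\cdot n}{|x|^2}, \quad b = 0, \quad f = \tau\,\frac{x^\perp}{|x|^2}, \quad F,\tau\in\mathbb{R}.
\end{align}

\begin{theorem} \label{T:Ann}
  Let $\gamma\in(0,2)$ be a constant.
  For every sufficiently small $\varepsilon>0$ there exists $F_\varepsilon<0$ such that \eqref{E:SNS} with the data \eqref{E:Data2} and $F=F_\varepsilon$ has no weak solution for any $\tau\neq0$.
  Moreover,
  \begin{align*}
    \lim_{\varepsilon\to0}\varepsilon F_\varepsilon = -\log\frac{2+\gamma}{2-\gamma}.
  \end{align*}
\end{theorem}

\begin{remark}
  In these examples the normal velocity is tuned to the friction coefficient.
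  In three dimensions $\gamma_s$ vanishes where $n$ is vertical; in \eqref{E:Ball} this happens only at the two poles.
  We do not treat constant friction in three dimensions, and we make no claim about Leray's problem with Dirichlet data.
\end{remark}

\section{Fundamental tools} \label{S:Tool}
The constants in this section depend only on $\Omega$.

\begin{lemma} \label{L:Korn}
  If $w\in\mathcal{V}$ is orthogonal to $\mathcal{R}$ in $L^2(\Omega)^d$, then $\|w\|_1\leq c\|D(w)\|$.
\end{lemma}

\begin{proof}
  This is Korn's inequality for tangential fields, see \cite{SolSca73,AmrRej14}.
\end{proof}

\begin{lemma} \label{L:Reg}
  A weak solution $u$ belongs to $H^2(\Omega)^d$, and \eqref{E:SNS} holds with some $p\in H^1(\Omega)$.
  If $f$ and $b$ are smooth, then $u$ and $p$ are smooth on $\overline{\Omega}$.
\end{lemma}

\begin{proof}
  This follows by the usual bootstrap argument from the regularity theory for the Stokes problem under the slip conditions \cite{SolSca73,AmrRej14,AACG21}.
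\end{proof}

In the next two lemmas $d=3$.

\begin{lemma} \label{L:Helm}
  Let $X\in L^2(\Omega)^3$ and $\Theta\in H^1(\Omega)$ satisfy $\int_\Omega\Theta=0$ and $\int_\Omega(\nabla\Theta-X)\cdot\nabla\chi=0$ for all $\chi\in H^1(\Omega)$.
  Then
  \begin{align*}
    \|\Theta\|_{L^3(\Omega)}+\|\Theta\|_{L^2(\Gamma)}+\|\nabla\Theta\|_{L^{3/2}(\Omega)} \leq c\|X\|_{L^{3/2}(\Omega)}.
  \end{align*}
\end{lemma}

\begin{proof}
  The field $\nabla\Theta$ is the gradient part of $X$, and the Helmholtz projection is bounded in $L^{3/2}(\Omega)^3$ \cite{FujMor77}.
  The other two terms are bounded by the Poincar\'e--Sobolev and trace inequalities for $W^{1,3/2}(\Omega)$.
\end{proof}

\begin{lemma} \label{L:Iden}
  Let $\Omega$ be as in Section \ref{SS:Data} and $W=-\nabla_\Gamma n$ be the Weingarten map of $\Gamma$.
  For $w\in\mathcal{V}\cap H^2(\Omega)^3$ we have
  \begin{gather}
    \int_\Omega w\cdot(K\times\curl w) = 0, \label{E:Kil} \\
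    2PD(w)n = \curl w\times n+2Ww \quad\text{on } \Gamma. \label{E:BC}
  \end{gather}
\end{lemma}

\begin{proof}
  The integrand in \eqref{E:Kil} equals $K\cdot[(w\cdot\nabla)w-\nabla|w|^2/2]$.
  We integrate by parts and use $w,K\in\mathcal{V}$ and $D(K)=0$ to get \eqref{E:Kil}.
  Next, the $i$-th component of $2D(w)n-\curl w\times n$ is $2\sum_jn_j\partial_iw_j$.
  The tangential part of this vector is $2Ww$, as we see by differentiating $w\cdot n=0$ along $\Gamma$.
\end{proof}

\section{Explicit solutions and the balance of angular momentum} \label{S:Ref}
In Sections \ref{S:Ref} and \ref{S:Diff} we work in the setting of Section \ref{SS:Data}, with $\gamma=\gamma_s$ and $a=a_s$.
The letter $c$ denotes positive constants depending only on $\Omega$ and $k$, and $s$ is small in terms of $\Omega$ and $k$ only.
We write $\zeta_U=\curl U$ and $\zeta_V=\curl V$.

\subsection{Explicit solutions}
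It is immediate from \eqref{E:Prof} and \eqref{E:Data} that
\begin{align} \label{E:Small}
  \|\mu-1\|_{C^2(\overline{\Omega})}+\|V-K\|_{C^2(\overline{\Omega})}+\|U\|_{C^2(\overline{\Omega})}+\|\gamma\|_{C^1(\Gamma)} \leq cs.
\end{align}
In particular, $|a|\leq cs$ and $\|f_s\|+\|b_s\|_{H^{1/2}(\Gamma)}\leq cs$.
We use the first equation of \eqref{E:SNS} in the form
\begin{align} \label{E:Rot}
  \curl\zeta+\nabla\Phi = u\times\zeta+f, \quad \zeta = \curl u, \quad \Phi = p+\frac{1}{2}|u|^2.
\end{align}

\begin{lemma} \label{L:Line}
  We have $V\in\mathcal{V}$, $2PD(V)n+\gamma V=0$ on $\Gamma$, and
  \begin{align} \label{E:Line}
    V\times\zeta_V = \nabla B, \quad U\times\zeta_V = \curl\zeta_V, \quad V\times\zeta_U = 0.
  \end{align}
  Consequently, for every $\lambda\in\mathbb{R}$ the field $U+\lambda V$ solves \eqref{E:SNS} with $(f,b)=(f_s,b_s)$ and $\Phi=\lambda^2B$.
\end{lemma}

\begin{proof}
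  Since $K\in\mathcal{R}$ and $K\cdot\nabla\mu=0$, we have $V\in\mathcal{V}$ and $2D(V)n=(n\cdot\nabla\mu^{-1})K=-\gamma V$ on $\Gamma$.
  Direct calculation gives $\zeta_V=Ze_3$ and $\zeta_U=4(\sigma q)''x_3K$.
  Using $K\times e_3=x_h$, we obtain
  \begin{align*}
    V\times\zeta_V = \frac{Z}{\mu}x_h = \nabla B, \quad U\times\zeta_V = qZ\,x_h\times e_3 = 2Z'x_h\times e_3 = \curl\zeta_V.
  \end{align*}
  Also, $V$ and $\zeta_U$ are parallel.
  The last statement follows by inserting $U+\lambda V$ into \eqref{E:Rot}.
\end{proof}

\begin{lemma} \label{L:Beta}
  There exists $\beta\in C^\infty(\mathbb{R})$ such that $\mu=\beta(B)$ and
  \begin{align} \label{E:Beta}
    \beta' \geq 0, \quad |\beta-1|+|\beta'|+|\beta''| \leq cs \quad\text{on } \mathbb{R}.
  \end{align}
\end{lemma}

\begin{proof}
  Since $k'$ is compactly supported, $|B'-1|+|B''|\leq cs$ on $\mathbb{R}$.
  Thus $B$ is an increasing diffeomorphism of $\mathbb{R}$.
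  The function $\beta=\mu\circ B^{-1}$ satisfies \eqref{E:Beta} because $k'\geq0$.
\end{proof}

\subsection{Balance of angular momentum}
Let $u$ be a weak solution to \eqref{E:SNS}.
Since $u-U\in\mathcal{V}$ and $\int_\Omega V\cdot K>0$, there is a unique $\lambda\in\mathbb{R}$ such that
\begin{align} \label{E:Dec}
  u = U+\lambda V+w, \quad w\in\mathcal{V}, \quad \int_\Omega w\cdot K = 0.
\end{align}
We keep this notation until the end of Section \ref{S:Diff}.

\begin{lemma} \label{L:Tor}
  For all $\varphi\in\mathcal{R}$ we have
  \begin{align} \label{E:Tor}
    \int_\Gamma(\gamma+a)V\cdot\varphi = 0, \quad \int_\Gamma(\gamma+a)w\cdot\varphi = T(\varphi).
  \end{align}
\end{lemma}

\begin{proof}
  For $\varphi\in\mathcal{R}$, integration by parts turns \eqref{E:Weak} into $\int_\Gamma(\gamma+a)u\cdot\varphi=T(\varphi)$.
  The fields $f_s$ and $b_s$ are invariant under the rotations about the $x_3$-axis and the reflections in planes containing it, whereas $\varphi$ has zero average over this group.
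  Hence $T(\varphi)=0$ for $(f,b)=(f_s,b_s)$.
  By Lemma \ref{L:Line} we get $\int_\Gamma(\gamma+a)(U+\lambda V)\cdot\varphi=0$ for every $\lambda$, and both equalities follow.
\end{proof}

\begin{lemma} \label{L:KornW}
  We have $\|w\|_1\leq c(\|D(w)\|+N)$.
\end{lemma}

\begin{proof}
  If $\mathcal{R}$ is spanned by $K$, this is Lemma \ref{L:Korn}.
  Let $\Omega$ be a ball or a spherical shell.
  Then $w=w_0+\varphi$, where $w_0$ is orthogonal to $\mathcal{R}$ and $\varphi=\alpha_1K_1+\alpha_2K_2$.
  By axial symmetry and $|K_1|^2+|K_2|^2=2|x|^2-|K|^2$,
  \begin{align*}
    \int_\Gamma(\gamma+a)|\varphi|^2 = |\alpha|^2\int_\Gamma(\gamma+a)\Bigl(|x|^2-\frac{1}{2}|K|^2\Bigr).
  \end{align*}
  The first equality of \eqref{E:Tor} and \eqref{E:Small} give $|\int_\Gamma(\gamma+a)|K|^2|\leq cs^2$.
  Also, $\int_\Gamma a|x|^2=0$, since $|x|$ is constant on each component of $\Gamma$, and $\int_\Gamma\gamma|x|^2\geq c^{-1}s$ by Assumption \ref{A:k}.
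  Hence the second equality of \eqref{E:Tor} yields
  \begin{align*}
    c^{-1}s|\alpha|^2 \leq T(\varphi)-\int_\Gamma(\gamma+a)w_0\cdot\varphi \leq c|\alpha|(T^\perp+s\|w_0\|_1).
  \end{align*}
  Thus $|\alpha|\leq c(N+\|w_0\|_1)$, and $\|w_0\|_1\leq c\|D(w)\|$ by Lemma \ref{L:Korn}.
\end{proof}

\section{Difference estimates for an arbitrary solution} \label{S:Diff}
We set $\xi=\curl w$ and
\begin{align*}
  Y = \|w\|_1+N.
\end{align*}
Our goal is the bound $Y\leq cN$.
All calculations below are justified by Lemma \ref{L:Reg}.

\subsection{Equations for the difference}
We fix the additive constant in the pressure so that $\Psi=\Phi-\lambda^2B$ has zero mean.
By \eqref{E:Rot} and Lemma \ref{L:Line},
\begin{alignat}{2}
  \curl\xi+\nabla\Psi &= u\times\xi+\lambda\,w\times\zeta_V+G &\quad &\text{in } \Omega, \label{E:w} \\
  2PD(w)n+\gamma w &= b-b_s &\quad &\text{on } \Gamma, \label{E:wBC}
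\end{alignat}
where $G=f-f_s+w\times\zeta_U$ satisfies $\|G\|\leq c(N+s\|w\|)\leq cY$.

\begin{lemma} \label{L:Ener}
  We have
  \begin{align}
    \|D(w)\|^2 &\leq cs(1+|\lambda|)Y^2+cNY, \label{E:En1} \\
    2\|D(w)\|^2 &\leq \int_\Omega\Psi\,w\cdot\nabla\mu+csY^2+cNY. \label{E:En2}
  \end{align}
\end{lemma}

\begin{proof}
  Let $m=1$ or $m=\mu$.
  We multiply \eqref{E:w} by $mw$ and integrate over $\Omega$.
  Since $\curl\xi=-2\dv D(w)$, it follows from \eqref{E:wBC} and \eqref{E:Small} that
  \begin{align*}
    \int_\Omega mw\cdot\curl\xi &= 2\int_\Omega D(w):D(mw)+\int_\Gamma m(\gamma w-b+b_s)\cdot w \\
    &\geq 2\|D(w)\|^2-csY^2-cNY.
  \end{align*}
  Moreover, $\int_\Omega mw\cdot\nabla\Psi=-\int_\Omega\Psi\,w\cdot\nabla m$ and $|\int_\Omega mw\cdot G|\leq csY^2+cNY$, and the term with $w\times\zeta_V$ vanishes.
  Finally, by \eqref{E:Kil},
  \begin{align*}
    \int_\Omega mw\cdot(u\times\xi) = \int_\Omega w\cdot\bigl([mU+\lambda(mV-K)]\times\xi\bigr).
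  \end{align*}
  For $m=1$ this is bounded by $cs(1+|\lambda|)Y^2$.
  For $m=\mu$ we have $mV=K$, so it is bounded by $csY^2$.
\end{proof}

The estimate \eqref{E:En1} is useful only for moderate $\lambda$.
The next one is rough but holds for all $\lambda$.

\begin{lemma} \label{L:Rough}
  We have $Y\leq c(N+s+s|\lambda|)$.
\end{lemma}

\begin{proof}
  Let $z=u-U-\lambda K=w+\lambda(V-K)\in\mathcal{V}$ and $M=N+s+s|\lambda|$.
  We take $\varphi=z$ in \eqref{E:Weak}.
  The nonlinear term equals
  \begin{align*}
    -\int_\Omega z\cdot(u\times\zeta) = -\int_\Omega z\cdot\bigl((U+\lambda K)\times\zeta\bigr), \quad \zeta = \zeta_U+2\lambda e_3+\curl z.
  \end{align*}
  The part containing $\lambda K$ vanishes, by $K\times\zeta_U=0$, $2K\times e_3=\nabla r^2$, and \eqref{E:Kil}.
  Since $D(u)=D(U)+D(z)$ and $|T(z)|\leq c(N+s)\|z\|_1$, we get from \eqref{E:Small} that
  \begin{align*}
    \|D(z)\|^2 \leq c(M+s\|z\|_1)\|z\|_1.
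  \end{align*}
  On the other hand, $\|z-w\|_1\leq cs|\lambda|$ and Lemma \ref{L:KornW} give $\|z\|_1\leq c(\|D(z)\|+M)$.
  Hence $\|z\|_1\leq cM$ for small $s$, and the claim follows.
\end{proof}

\subsection{Estimate by the Bernoulli function}
We now bound the integral in \eqref{E:En2}.

\begin{proposition} \label{P:Bern}
  If $|\lambda|\geq1$ and $N\leq s|\lambda|$, then $\int_\Omega\Psi\,w\cdot\nabla\mu\leq csY^2$.
\end{proposition}

\begin{proof}
  By Lemma \ref{L:Rough}, the assumptions imply
  \begin{align} \label{Pf:u}
    \|u\|_{L^6(\Omega)}+\|u\|_{L^4(\Gamma)} \leq c\|u\|_1 \leq c|\lambda|.
  \end{align}
  Let $\Theta=\Psi/\lambda^2$.

  \emph{Step 1: bounds for $\Theta$.}
  By \eqref{E:BC} and \eqref{E:wBC}, we have $\xi\times n=b-b_s-2Ww-\gamma w$ on $\Gamma$.
  Therefore,
  \begin{align} \label{Pf:xi}
    \|\xi\times n\|_{L^4(\Gamma)} \leq c\|\xi\times n\|_{H^{1/2}(\Gamma)} \leq cY,
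  \end{align}
  and there exists $\tilde{\xi}\in H^1(\Omega)^3$ with $\tilde{\xi}\times n=\xi\times n$ on $\Gamma$ and $\|\tilde{\xi}\|_1\leq cY$.
  The field $\curl(\xi-\tilde{\xi})$ is orthogonal in $L^2(\Omega)^3$ to all gradients.
  Thus \eqref{E:w} gives
  \begin{align} \label{Pf:Neu}
    \int_\Omega\nabla\chi\cdot(u\times\xi) = \int_\Omega\nabla\chi\cdot(\lambda^2\nabla\Theta-H) \quad\text{for all } \chi\in H^1(\Omega),
  \end{align}
  where $H=\lambda\,w\times\zeta_V+G-\curl\tilde{\xi}$ and $\|H\|\leq c|\lambda|Y$.
  Since $\|u\times\xi\|_{L^{3/2}(\Omega)}\leq c|\lambda|Y$ by \eqref{Pf:u}, Lemma \ref{L:Helm} shows that
  \begin{align} \label{Pf:Th}
    \|\Theta\|_{L^3(\Omega)}+\|\Theta\|_{L^2(\Gamma)}+\|\nabla\Theta\|_{L^{3/2}(\Omega)} \leq \frac{cY}{|\lambda|}.
  \end{align}

  \emph{Step 2: an identity.}
  We take the scalar product of \eqref{E:w} with $u$.
  By \eqref{E:Dec} and \eqref{E:Line}, we have $u\cdot(w\times\zeta_V)=-w\cdot(U\times\zeta_V)-\lambda\,w\cdot\nabla B$, and hence
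  \begin{align} \label{Pf:Tr}
    \lambda^2(u\cdot\nabla\Theta+w\cdot\nabla B) = -u\cdot\curl\xi-\lambda\,w\cdot(U\times\zeta_V)+u\cdot G.
  \end{align}
  With $\beta$ from Lemma \ref{L:Beta}, we define
  \begin{align*}
    \chi = \beta(B+\Theta)-\beta(B), \quad E = \int_0^\Theta\{\beta(B+t)-\beta(B)\}\,dt, \quad E_1 = \chi-\beta'(B)\Theta.
  \end{align*}
  Then $\chi,E\in H^1(\Omega)$, and \eqref{E:Beta} implies
  \begin{align} \label{Pf:chi}
    |\chi| \leq cs\min\{1,|\Theta|\}, \quad |E|+|E_1| \leq cs\Theta^2.
  \end{align}
  We have $\nabla E=\chi\nabla\Theta+E_1\nabla B$, $V\cdot\nabla B=0$, and $\beta'(B)\nabla B=\nabla\mu$.
  It follows that
  \begin{align*}
    u\cdot\nabla E = \chi(u\cdot\nabla\Theta+w\cdot\nabla B)-\Theta\,w\cdot\nabla\mu+E_1U\cdot\nabla B.
  \end{align*}
  We multiply this by $\lambda^2$, integrate over $\Omega$, and use \eqref{Pf:Tr} to obtain
  \begin{align} \label{Pf:Id}
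    \int_\Omega\Psi\,w\cdot\nabla\mu = J_1+J_2-\int_\Omega\chi u\cdot\curl\xi,
  \end{align}
  where
  \begin{align*}
    J_1 = \lambda^2\int_\Omega E_1U\cdot\nabla B-\lambda^2\int_\Gamma aE, \quad J_2 = \int_\Omega\chi\{u\cdot G-\lambda\,w\cdot(U\times\zeta_V)\}.
  \end{align*}
  Integration by parts shows that the last term of \eqref{Pf:Id} is $J_3+J_4+J_5$, where
  \begin{align*}
    J_3 = -\int_\Omega\chi\,\xi\cdot\zeta, \quad J_4 = \int_\Gamma\chi u\cdot(\xi\times n), \quad J_5 = -\int_\Omega\nabla\chi\cdot(u\times\xi).
  \end{align*}

  \emph{Step 3: estimates for $J_1,\dots,J_5$.}
  Note that $|\zeta|\leq|\xi|+c|\lambda|$.
  By \eqref{Pf:u}, \eqref{Pf:xi}, \eqref{Pf:Th}, \eqref{Pf:chi}, and H\"older's inequality,
  \begin{align*}
    |J_1| &\leq cs\lambda^2\bigl(\|\Theta\|^2+\|\Theta\|_{L^2(\Gamma)}^2\bigr) \leq csY^2, \\
    |J_2| &\leq cs\|\Theta\|_{L^3(\Omega)}\bigl(\|u\|_{L^6(\Omega)}\|G\|+|\lambda|\|w\|\bigr) \leq csY^2, \\
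    |J_3| &\leq cs\|\xi\|^2+cs|\lambda|\|\Theta\|\|\xi\| \leq csY^2, \\
    |J_4| &\leq cs\|\Theta\|_{L^2(\Gamma)}\|u\|_{L^4(\Gamma)}\|\xi\times n\|_{L^4(\Gamma)} \leq csY^2.
  \end{align*}
  For $J_5$ we use \eqref{Pf:Neu} and write
  \begin{align*}
    \nabla\chi = \beta'(B+\Theta)\nabla\Theta+\varrho, \quad \varrho = \{\beta'(B+\Theta)-\beta'(B)\}\nabla B, \quad |\varrho| \leq cs|\Theta|.
  \end{align*}
  Since $0\leq\beta'\leq cs$ and $-\nabla\Theta\cdot(\lambda^2\nabla\Theta-H)\leq|H|^2/(4\lambda^2)$ pointwise, we get
  \begin{align*}
    J_5 \leq \frac{cs}{\lambda^2}\|H\|^2+cs\|\Theta\|_{L^3(\Omega)}\bigl(\lambda^2\|\nabla\Theta\|_{L^{3/2}(\Omega)}+\|H\|_{L^{3/2}(\Omega)}\bigr) \leq csY^2.
  \end{align*}
  Inserting these estimates into \eqref{Pf:Id} completes the proof.
\end{proof}

\begin{remark}
  The sign of $\beta'$ is used only for $J_5$.
  It lets us discard the term containing $|\nabla\Theta|^2$, which is not controlled by \eqref{Pf:Th}.
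\end{remark}

\subsection{Proofs of the three-dimensional theorems}

\begin{proof}[Proof of Theorem \ref{T:Diff}]
  If $|\lambda|\geq1$ and $N>s|\lambda|$, then $Y\leq cN$ by Lemma \ref{L:Rough}.
  In the remaining cases we have
  \begin{align*}
    \|D(w)\|^2 \leq csY^2+cNY.
  \end{align*}
  Indeed, this follows from \eqref{E:En1} if $|\lambda|<1$, and from \eqref{E:En2} and Proposition \ref{P:Bern} if $|\lambda|\geq1$ and $N\leq s|\lambda|$.
  By Lemma \ref{L:KornW} and $N\leq Y$, we deduce that $Y^2\leq csY^2+cNY$.
  Thus $Y\leq cN$ for small $s$, which proves \eqref{E:Diff}.

  If $(f,b)=(f_s,b_s)$, then $T^\perp=0$, as observed in the proof of Lemma \ref{L:Tor}.
  Hence $N=0$ and $w=0$.
  The converse inclusion is Lemma \ref{L:Line}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:Non}]
  Suppose that a weak solution exists.
  By \eqref{E:Tor}, \eqref{E:Small}, and the bound $Y\leq cN$ just proved,
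  \begin{align*}
    |T(K)| = \Bigl|\int_\Gamma(\gamma+a)w\cdot K\Bigr| \leq cs\|w\|_1 \leq c_1sN.
  \end{align*}
  This contradicts \eqref{E:Non}.
  If $(f,b)=(\tau K,0)$ or $(0,\tau K)$, then $T^\perp=0$ by axial symmetry, $|T(K)|\geq c^{-1}|\tau|$, and $N\leq c(|\tau|+s)$.
  Hence \eqref{E:Non} holds when $s$ is small and $|\tau|\geq c_2s^2$ with $c_2$ large.
\end{proof}

\section{Nonexistence in a thin annulus} \label{S:Ann}
Let $u$ be a weak solution to \eqref{E:SNS} with the data \eqref{E:Data2} and constant $\gamma\in(0,2)$.
It is smooth by Lemma \ref{L:Reg}.
In this section $c$ denotes absolute constants, and $\varepsilon$ is smaller than an absolute constant.

\subsection{Average in the thin direction}
We can write $u=Fx/|x|^2+(-\partial_2\psi,\partial_1\psi)^T$, where $\psi$ is constant on each boundary circle.
We use the polar angle $\theta$ and $t=\log|x|$, which range over
\begin{align*}
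  S = (\mathbb{R}/2\pi\mathbb{Z})\times(-\ell,0), \quad \ell = -\log\rho, \quad \rho = 1-\varepsilon.
\end{align*}
From now on, $\nabla$, $\Delta$, $\|\cdot\|$, and integrals refer to the flat cylinder $S$.
We also write $\{g,h\}=g_th_\theta-g_\theta h_t$.
Since $f$ is curl-free, the vorticity $\omega$ of $u$ satisfies
\begin{align} \label{E:Vor}
  \Delta\psi = e^{2t}\omega, \quad \Delta\omega = F\omega_t+\{\psi,\omega\} \quad\text{in } S.
\end{align}
The radial velocity is constant on each boundary circle, so the shear stress there is $\omega-2u_\theta/|x|$, where $u_\theta=e^{-t}\psi_t$ is the angular velocity component.
The slip conditions therefore become
\begin{align} \label{E:VorBC}
  \omega = \alpha_1\psi_t \ \text{ at } t=0, \quad \omega = \alpha_0\psi_t \ \text{ at } t=-\ell, \quad \alpha_1 = 2-\gamma, \quad \alpha_0 = \frac{2+\gamma\rho}{\rho^2}.
\end{align}
Let $Q=\ell^{-1}\int_{-\ell}^0\psi_t\,dt$ be the average of $\psi_t$ in the thin direction, which does not depend on $\theta$.
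After adding a constant to $\psi$, we have $\psi=Qt+\phi$ with $\phi=0$ on $\partial S$.

\begin{lemma} \label{L:Ave}
  We have $\|\nabla\phi\|_{L^\infty}\leq c\ell|Q|$ and $\|\omega\|_{L^\infty}\leq c|Q|$.
\end{lemma}

\begin{proof}
  The maximum principle and \eqref{E:VorBC} give $\|\omega\|_{L^\infty}\leq c(|Q|+\|\nabla\phi\|_{L^\infty})$.
  Also, $\|\nabla\phi\|_{L^\infty}\leq c\ell\|\Delta\phi\|_{L^\infty}\leq c\ell\|\omega\|_{L^\infty}$.
  To see this, we rescale to a strip of unit width, bound $\phi$ by a quadratic barrier, and apply local gradient estimates up to the boundary.
  The two inequalities imply the claim for small $\ell$.
\end{proof}

\subsection{Symmetry of solutions}
For a function $g$ on $S$, let $\tilde{g}$ be $g$ minus its mean in $\theta$.
We need the following identity.
Let $g=\psi$ or $g=\phi$, and let $\eta$ be smooth with $\eta=0$ on $\partial S$.
Then
\begin{align} \label{E:IbP}
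  \int\eta\{g,\omega\} = -\int e^{-2t}g_t\nabla\phi_\theta\cdot\nabla\eta+2\int e^{-2t}g_t\phi_{\theta t}\eta+\int\omega\phi_\theta\eta_t.
\end{align}
Indeed, the left-hand side equals $-\int\omega(g_t\eta_\theta-\phi_\theta\eta_t)$.
In the first term we insert $\omega=e^{-2t}(\phi_{\theta\theta}+g_{tt})$ and use
\begin{align*}
  \int e^{-2t}g_tg_{tt}\eta_\theta = \int g_tg_{t\theta}(e^{-2t}\eta)_t,
\end{align*}
which follows by integrating by parts once in each variable.

\begin{lemma} \label{L:Pos}
  We have $|Q|\|\nabla\phi_\theta\|\leq c|F|\|\tilde{\omega}\|$.
\end{lemma}

\begin{proof}
  We multiply the second equation of \eqref{E:Vor} by $\phi_\theta$, which vanishes on $\partial S$.
  By Green's formula and \eqref{E:VorBC}, $\int\phi_\theta\Delta\omega$ is the sum of $\int e^{2t}\omega\omega_\theta$ and constant multiples of the integrals of $\psi_t\psi_{t\theta}$ over the boundary circles.
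  All of these vanish.
  Hence, by \eqref{E:IbP} with $g=\psi$ and $\eta=\phi_\theta$,
  \begin{align*}
    \int e^{-2t}\psi_t|\nabla\phi_\theta|^2 = -F\int\tilde{\omega}\phi_{\theta t}+\int(2e^{-2t}\psi_t+\omega)\phi_\theta\phi_{\theta t}.
  \end{align*}
  Lemma \ref{L:Ave} gives $|\psi_t-Q|\leq|Q|/2$, so the absolute value of the left-hand side is at least $|Q|\|\nabla\phi_\theta\|^2/2$.
  Since $\|\phi_\theta\|\leq\ell\|\phi_{\theta t}\|$, the last integral is bounded by $c\ell|Q|\|\nabla\phi_\theta\|^2$ and can be absorbed.
\end{proof}

\begin{proposition} \label{P:Sym}
  There exists an absolute constant $\delta>0$ such that, if $\ell+\ell^2|F|\leq\delta$, then $\psi$ and $\omega$ are independent of $\theta$.
\end{proposition}

\begin{proof}
  Let $L=\Delta-F\partial_t-Q\partial_\theta$, so that $L\omega=\{\phi,\omega\}$.
  We split $\tilde{\omega}=\omega_1+\omega_2$, where $L\omega_1=0$ in $S$ and $\omega_2=0$ on $\partial S$.
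  Both parts are smooth and have zero mean in $\theta$.

  The first-order terms of $L$ are skew-symmetric on functions vanishing on $\partial S$.
  Thus, by \eqref{E:IbP} with $g=\phi$, Lemma \ref{L:Ave}, and Poincar\'e's inequality,
  \begin{align*}
    \|\nabla\omega_2\|^2 = -\int\omega_2\{\phi,\omega\} \leq c\ell|Q|\|\nabla\phi_\theta\|\|\nabla\omega_2\|.
  \end{align*}
  Together with Lemma \ref{L:Pos}, this gives $\|\omega_2\|\leq\ell\|\nabla\omega_2\|\leq c\ell^2|F|\|\tilde{\omega}\|$.

  The $j$-th Fourier coefficient $h(t)$ of $\omega_1$ solves $h''-Fh'=(j^2+ijQ)h$.
  Hence
  \begin{align*}
    (|h|^2)''-F(|h|^2)' = 2|h'|^2+2j^2|h|^2 \geq 0,
  \end{align*}
  and $|h|$ attains its maximum at an endpoint.
  Summing over $j$ and using \eqref{E:VorBC}, we obtain
  \begin{align*}
    \|\omega_1\|^2 \leq \ell\|\tilde{\omega}\|_{L^2(\partial S)}^2 \leq c\ell\|\tilde{\phi}_t\|_{L^2(\partial S)}^2.
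  \end{align*}
  Since $\tilde{\phi}=0$ on $\partial S$, the function $\tilde{\phi}_t(\theta,\cdot)$ has a zero for each $\theta$, and $\|\nabla^2\tilde{\phi}\|=\|\Delta\tilde{\phi}\|\leq\|\tilde{\omega}\|$.
  Therefore $\|\tilde{\phi}_t\|_{L^2(\partial S)}^2\leq2\ell\|\tilde{\omega}\|^2$ and $\|\omega_1\|\leq c\ell\|\tilde{\omega}\|$.

  Altogether $\|\tilde{\omega}\|\leq c(\ell+\ell^2|F|)\|\tilde{\omega}\|$.
  For small $\delta$ this forces $\tilde{\omega}=0$, and then $\tilde{\phi}=0$.
\end{proof}

\subsection{Proof of the two-dimensional theorem}

\begin{proof}[Proof of Theorem \ref{T:Ann}]
  For a continuous function $h$ on $[-\ell,0]$, let
  \begin{align*}
    \Lambda(h) = \frac{h(0)}{\alpha_1}-\frac{h(-\ell)}{\alpha_0}-\int_{-\ell}^0e^{2t}h(t)\,dt.
  \end{align*}
  Then
  \begin{align*}
    \Lambda(1) = \Bigl(\frac{1}{2-\gamma}-\frac{1}{2}\Bigr)+\rho^2\Bigl(\frac{1}{2}-\frac{1}{2+\gamma\rho}\Bigr) > 0.
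  \end{align*}
  For $F=-\ell^{-1}\log(\alpha_0/\alpha_1)<0$, the first two terms of $\Lambda(e^{Ft})$ cancel, so $\Lambda(e^{Ft})<0$.
  By continuity there exists $F_\varepsilon<0$ such that
  \begin{align*}
    \Lambda(e^{F_\varepsilon t}) = 0, \quad \ell|F_\varepsilon| \leq \log\frac{\alpha_0}{\alpha_1}.
  \end{align*}
  As $\varepsilon\to0$, the integral in $\Lambda(e^{F_\varepsilon t})$ tends to zero.
  Hence $e^{-F_\varepsilon\ell}\to(2+\gamma)/(2-\gamma)$, which gives the stated limit.
  Moreover, $\ell+\ell^2|F_\varepsilon|\leq\delta$ for small $\varepsilon$.

  Now let $F=F_\varepsilon$ and suppose that a weak solution exists.
  By Proposition \ref{P:Sym}, $\psi$ and $\omega$ depend only on $t$.
  Integrating $\psi_{tt}=e^{2t}\omega$ over $(-\ell,0)$ and using \eqref{E:VorBC}, we get $\Lambda(\omega)=0$.
  On the other hand, the mean in $\theta$ of the angular component of the momentum equation is $F\omega-\omega_t=\tau$.
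  Thus $\omega=\tau/F+Ce^{Ft}$ for some constant $C$, and
  \begin{align*}
    0 = \Lambda(\omega) = \frac{\tau}{F}\Lambda(1).
  \end{align*}
  This is impossible for $\tau\neq0$.
\end{proof}

\end{document}
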